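\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\SF}{\textnormal{SF}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{On large unions of three sum-free sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1977, Abbott and Wang conjectured a formula for the size of a largest subset of $\{1,2,\ldots,n\}$ that can be partitioned into $r$ sum-free sets. Hu settled the case $r=2$ in 1980. We prove the conjecture for $r=3$: the maximum is $n-\floor{n/14}$ for every $n$. We also show that a union of three sum-free sets of nearly maximum size either contains no multiple of $14$ or has no element much smaller than $n/14$. As an application, we prove that the number of subsets of $\{1,2,\ldots,n\}$ which are unions of three sum-free sets is $\Theta(2^{13n/14})$.
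\end{abstract}

\maketitle

\section{Introduction}
A set of positive integers is {\bf sum-free} if it has no solution to $x+y=z$, where $x=y$ is allowed. Such a solution is a {\bf Schur triple}. Following Tran \cite{Tran}, we call a set {\bf $r$-wise sum-free} if it can be coloured with $r$ colours so that every colour class is sum-free. For $r\le 2$, the maximum size of an $r$-wise sum-free subset of $[n]:=\{1,\ldots,n\}$, the structure of the nearly extremal sets, and the order of magnitude of the number of such sets are all known. In this paper we answer these three questions for $r=3$.

\subsection{The Abbott--Wang problem}
Let $\mu(n,r)$ be the maximum size of an $r$-wise sum-free subset of $[n]$. Thus $n-\mu(n,r)$ integers must be deleted from $[n]$ to make the conclusion of Schur's theorem fail for $r$ colours. Let $h(r)$ be the largest $h$ such that $[h]$ splits into $r$ sets that are sum-free modulo $h+1$. Repeating such a partition periodically colours everything except the multiples of $h(r)+1$. Abbott and Wang \cite{AW} conjectured that this is optimal.

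\begin{conj}[Abbott--Wang]\label{conj:AW}
$\mu(n,r)=n-\floor{n/(h(r)+1)}$ for all $n$ and $r$.
\end{conj}

The case $r=1$ is easy, and Hu \cite{Hu} proved that $\mu(n,2)=n-\floor{n/5}$. The problem has remained open for every $r\ge 3$; see \cite{HST,Tran,MMP}. For three colours one has $h(3)=13$, and the conjectured extremal set is coloured by the residue classes
\begin{equation}\label{eq:periodic}
\{1,4,7,10,13\},\quad \{2,3,11,12\},\quad \{5,6,8,9\} \pmod{14}.
\end{equation}
The interval $\{M+1,\ldots,n\}$, where $M=\floor{n/14}$, is a second example of the same size. Here one colours $x$ according to which of $\{1,4,10,13\}$, $\{2,3,11,12\}$ and $\{5,\ldots,9\}$ contains $\floor{x/(M+1)}$. To our knowledge, the best previous upper bound is $\mu(n,3)\le n-\floor{n/16}$, a special case of a bound of Hancock, Staden and Treglown \cite{HST}.

The structure of large sum-free subsets of $[n]$ was described by Freiman \cite{Freiman}, by Deshouillers, Freiman, S\'os and Temkin \cite{DFST}, and by Tran \cite{Tran}. These results reach slightly below density $2/5$, which allowed Tran to obtain a stability version of Hu's theorem. They say nothing about the colour classes in the examples above, whose densities are about $2/7$ and $5/14$.

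\subsection{Counting $r$-wise sum-free sets}
Write $\SF_r(n)$ for the family of $r$-wise sum-free subsets of $[n]$. This family is closed under taking subsets, so $|\SF_r(n)|\ge 2^{\mu(n,r)}$. Hancock, Staden and Treglown \cite{HST} showed that $|\SF_r(n)|=2^{\mu(n,r)+o(n)}$. The lower bound is known to be sharp up to a constant factor in two cases. For $r=1$ this is the Cameron--Erd\H{o}s conjecture, proved by Green \cite{GreenCE} and Sapozhenko \cite{Sap}. For $r=2$ it was conjectured in \cite{HST} and proved by Tran \cite{Tran}. For $r=3$ even the exponential growth rate was unknown.

\subsection{Our results}
Our main theorem is Conjecture \ref{conj:AW} for three colours.

\begin{theorem}\label{thm:main}
$\mu(n,3)=n-\floor{n/14}$ for every positive integer $n$.
\end{theorem}

The same argument shows that every nearly extremal set resembles one of the two examples.

\begin{theorem}\label{thm:structure}
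Let $1/n\le\eta\le 10^{-9}$, and let $A$ be a $3$-wise sum-free subset of $[n]$ with $|A|\ge(13/14-\eta)n$. Then one of the following holds:
\begin{itemize}
\item[(i)] $A$ contains no multiple of $14$;
\item[(ii)] $\min(A)\ge(1/14-28000\eta)n$.
\end{itemize}
\end{theorem}

Neither alternative allows exceptional elements. The intervals $\{k+1,\ldots,14k\}$ show that the linear dependence on $\eta$ in (ii) is best possible. From Theorem \ref{thm:structure} we deduce the three-colour analogue of the Cameron--Erd\H{o}s conjecture.

\begin{theorem}\label{thm:counting}
The number of $3$-wise sum-free subsets of $[n]$ is $\Theta(2^{13n/14})$.
\end{theorem}

Our approach is to study the set $U$ of uncoloured integers instead of the colour classes. We refine the iterated pigeonhole argument that goes back to Schur and underlies the bounds in \cite{Hu,HST}. The refinement shows that $U\cup(-U)$ contains the difference set of a large set. An inverse theorem then places more than four fifths of $U$ in a progression $\{0,q,2q,\ldots\}$ contained in $U$, and we show that $q$ must be $1$ or $14$. No computer search is involved.

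\subsection{Organisation and notation}
Theorems \ref{thm:main} and \ref{thm:structure} are proved in Section \ref{sec:structure}, and Theorem \ref{thm:counting} in Section \ref{sec:counting}. Section \ref{sec:remarks} contains some open problems.

All intervals are intervals of integers. For a set $X$ we write $k\cdot X=\{kx:x\in X\}$ and $\pm X=X\cup(-X)$. Given a set $A$ of positive integers, a set $X$ of integers is a {\bf clique} for $A$ if $|x-x'|\in A$ for all distinct $x,x'\in X$. A set $Y$ of positive integers is {\bf admissible} for $A$ if $\{0\}\cup\pm Y$ is a clique. Equivalently, $A$ contains
\[
\Delta(Y):=Y\cup\{y+y':y,y'\in Y\}\cup\{y-y':y,y'\in Y,\ y>y'\}.
\]
We omit the reference to $A$ when it is clear. Finally, $H$ is the binary entropy function. For $\gamma\le 1/2$, a set of size at most $L$ has at most $2^{H(\gamma)L}$ subsets of size at most $\gamma L$.

\section{Large $3$-wise sum-free sets}\label{sec:structure}

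\subsection{Main lemmas and proofs of Theorems \ref{thm:main} and \ref{thm:structure}}
For a $3$-wise sum-free set $A\subseteq[n]$, put
\[
U=[0,n]\setminus A,\qquad m=|U|,\qquad s=14m-n.
\]
Note that $0\in U$. We call $A$ {\bf critical} if $0\le s\le 10^{-6}m$. Theorem \ref{thm:main} amounts to excluding $s=0$, so the reader interested only in that theorem may take $s=0$ throughout.

The first lemma, proved in Section \ref{subsec:progression}, finds a long progression in $U$.

\begin{lemma}[Long progression]\label{lem:progression}
If $A$ is critical, then there are positive integers $q$ and $z$, with $z\ge2$ unless $q=1$, such that $P:=q\cdot[0,z-1]\subseteq U$ and $qz\notin U$, and such that the set $E:=U\setminus P$ has size $e=m-z$ satisfying
\begin{equation}\label{eq:ze}
z-4e>(z+e)/22.
\end{equation}
\end{lemma}

The second lemma, proved in Section \ref{subsec:one}, handles $q=1$. We state it without reference to $A$, since we shall use it again for counting.

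\begin{lemma}[Step one]\label{lem:one}
Let $z\ge1$, and let $E$ be a set of $e$ integers greater than $z$, where \eqref{eq:ze} holds. Then there is a $7$-element set $Y$ that is admissible for $[z,\infty)\setminus E$ and satisfies
\[
\max(Y)\le 7(z+e)-\max\{0,\,e/200-4\}.
\]
\end{lemma}

The remaining steps are treated in Sections \ref{subsec:large} and \ref{subsec:small}.

\begin{lemma}[Other steps]\label{lem:other}
If $A$ is critical and $q\ge2$ in Lemma \ref{lem:progression}, then $q=14$, $s\ge1$, and $A$ contains no multiple of $14$.
\end{lemma}

We shall see in Lemma \ref{lem:ramsey} that a $3$-wise sum-free set has no admissible $7$-element set. This gives the following.

\begin{cor}\label{cor:critical}
If $A$ is critical, then $s\ge1$, and either $A$ contains no multiple of $14$ or $\min(A)\ge m-1000s$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:other} we may assume $q=1$, so that $A=[z,n]\setminus E$. The set $Y$ from Lemma \ref{lem:one} is not admissible for $A$, and therefore $\max(Y)>n/2\ge 7m-s$. Hence $s>\max\{0,e/200-4\}$. It follows that $s\ge1$ and $\min(A)=m-e\ge m-1000s$.
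\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound comes from \eqref{eq:periodic}. Let $M=\floor{n/14}$, and suppose that some $A\in\SF_3(n)$ has more than $n-M$ elements. Then $M\ge1$, and some subset of $A\cap[14M]$ misses exactly $M-1$ elements of $[14M]$. As a subset of $[14M]$ it has $m=M$ and $s=0$, contrary to Corollary \ref{cor:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Theorem \ref{thm:main} gives $m>n/14$. Thus $1\le s\le 14+14\eta n\le28\eta n\le 10^{-6}m$, and Corollary \ref{cor:critical} applies.
\end{proof}

\subsection{Forbidden configurations and an inverse theorem}
We write $\chi$ for a colouring of $A$ with three sum-free classes, and set $\chi(-x)=\chi(x)$. Part (i) of the next lemma is the classical link between Schur's theorem and Ramsey's theorem. Part (ii) improves it by a parity argument; see \cite{Wan} for parity arguments in the study of Schur numbers.

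\begin{lemma}\label{lem:ramsey}
Let $A$ be $3$-wise sum-free.
\begin{itemize}
\item[(i)] A clique containing $0$ has at most five non-zero elements of each colour. Every clique has at most $16$ elements.
\item[(ii)] An admissible set has at most two elements of each colour, and so at most six in all.
\item[(iii)] If two admissible $6$-element sets share five elements, then their remaining elements have the same colour.
\end{itemize}
\end{lemma}
\begin{proof}
Give a pair $\{x,x'\}$ in a clique the colour $\chi(x-x')$. There is no monochromatic triangle. Six vertices joined to $0$ in one colour would span a $2$-coloured $K_6$ with no monochromatic triangle, which does not exist. Since translates of cliques are cliques, (i) follows. As $y$ and $-y$ have the same colour, (i) implies (ii). So an admissible $6$-element set uses each colour exactly twice, which gives (iii).
\end{proof}

For a positive multiple $t$ of $14$ and an integer $x$ coprime to $14$ with $t+26x>0$, define
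\[
F(t,x)=\{i|x|,\ t+ix: i\in[26]\setminus\{14\}\}.
\]
This set contains no multiple of $14$.

\begin{lemma}\label{lem:fourteen}
The set $F(t,x)\cup\{t\}$ is not $3$-wise sum-free.
\end{lemma}
\begin{proof}
Suppose it is. Choosing one index $i$ from each of the pairs $\{k,14-k\}$, $k\in[6]$, gives an admissible set of six numbers $i|x|$. By Lemma \ref{lem:ramsey}, $\chi(ix)=\chi((14-i)x)$, and each colour equals $\chi(ix)$ for exactly four indices $i\in[13]\setminus\{7\}$.

For the four indices belonging to the colour $\chi(t)$, the number $t+ix$ has a colour other than $\chi(t)$. So two of these numbers, say $t+ix$ and $t+i'x$, share a colour $c\ne\chi(t)$. Let $J$ be the set of four indices belonging to $c$. Neither $14-i$ nor $14-i'$ lies in $J$, so $\{0,t+ix,t+i'x\}\cup\{-jx:j\in J\}$ is a clique. It has six elements of colour $c$, contrary to Lemma \ref{lem:ramsey} (i).
\end{proof}

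We use two known results about finite sets $B,C$ of integers with $|B|=|C|=k$ and $|B+C|\le3k-4$. By the theorem of Lev and Smeliansky \cite{LS}, $B$ and $C$ lie in arithmetic progressions of length $|B+C|-k+1$ with a common step. By a theorem of Bardaji and Grynkiewicz \cite[Theorem 1.1]{BG}, if $B$ and $C$ have diameter at most $2k-3$, then $B+C$ contains $2k-1$ consecutive integers.

\begin{lemma}\label{lem:inverse}
If $Z$ is a set of $k\ge 3$ integers with $|Z-Z|\le3k-4$, then $q\cdot[0,k-1]\subseteq Z-Z$ for some $q\ge1$.
\end{lemma}
\begin{proof}
After translating and rescaling we may assume that $\gcd(Z-Z)=1$. Apply the two results to $Z$ and $-Z$. The first gives $Z-Z\subseteq[-2k+4,2k-4]$. Hence the interval of $2k-1$ integers given by the second contains $0$, and so it contains $[0,k-1]$ or $[-k+1,0]$. As $Z-Z$ is symmetric, the lemma follows.
\end{proof}

\subsection{A long uncoloured progression}\label{subsec:progression}

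\begin{proof}[Proof of Lemma \ref{lem:progression}]
If $m\le2$ we take $P=U$, with $q=1$ when $m=1$. So let $m\ge3$. Name the colours $1,2,3$. Say that $V\subseteq[0,n]$ {\bf avoids} a colour if no difference of two elements of $V$ has that colour. Let $Z\subseteq[0,n]$ be a largest set avoiding all three colours, and put $k=|Z|$. Then $Z-Z\subseteq\pm U$.

For a set $V\subseteq[0,n]$ with minimum $v$, define
\[
R(V)=(V-v)\cap U,\qquad V_c=\{x\in V: x-v\in A,\ \chi(x-v)=c\}.
\]
If $V$ is empty, let these sets be empty too. Then $|V|=|R(V)|+\sum_c|V_c|$. The set $V_c$ avoids $c$, and both $R(V)$ and $V_c$ avoid every colour that $V$ avoids. Moreover, $V_c$ is empty if $V$ avoids $c$. Starting with $V=[0,n]$ and iterating three times, we obtain
\[
n+1=m+\sum_a|R(V_a)|+\sum_{a,b}|R(V_{ab})|+\sum_{a,b,c}|V_{abc}|,
\]
where the indices in each sum are distinct. Each of the six sets $V_{abc}$ has at most $k$ elements.

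The nine sets $R(V_a)$ and $R(V_{ab})$ all lie in $U$. If every colour is avoided by at least one of two of these sets, then their intersection has at most $k$ elements, so their sizes sum to at most $m+k$. This applies to the pairs
\[
R(V_1),R(V_{23});\qquad R(V_2),R(V_{31});\qquad R(V_3),R(V_{12}),
\]
and to any two of $R(V_{21})$, $R(V_{32})$ and $R(V_{13})$. Therefore $n+1\le m+\frac92(m+k)+6k$, that is,
\begin{equation}\label{eq:k}
21k\ge17m+2-2s.
\end{equation}

For $m\in\{3,4\}$ we have $s=0$, and \eqref{eq:k} gives $k\ge m$. For $m\ge5$ it gives $3k>2m+2$. In either case $|Z-Z|\le2m-1\le3k-4$, and Lemma \ref{lem:inverse} yields $q\cdot[0,k-1]\subseteq U$. Let $z\ge k$ be maximal with $q\cdot[0,z-1]\subseteq U$. Then
\[
z-4e=5z-4m\ge(m+10-10s)/21>m/22.\qedhere
\]
\end{proof}

Many of our admissible sets will be unions of short progressions. The following observation supplies their common step.

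\begin{lemma}\label{lem:step}
Let $q\ge1$ and $J\in[5]$. Let $E$ be a set of $e$ integers, let $z>4e$, and put $m=z+e$. Then there are $d\in[z,m]$ and a partition $E=E_1\cup E_2$ such that $jqd\notin E$ for all $j\in[J]$, and
\[
E_1\subseteq\bigcup_{j\in[J]}jq\cdot[z,d-1],\qquad |E_2|=f:=m-d.
\]
\end{lemma}
\begin{proof}
As $4m<5z$, the sets $jq\cdot[z,m]$ with $j\in[J]$ are disjoint. So each element of $E$ rules out at most one of the $e+1$ candidates for $d$. Take the least candidate that remains, and for each $d'\in[z,d-1]$ put into $E_1$ one element that rules out $d'$.
\end{proof}

\subsection{Step one}\label{subsec:one}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Apply Lemma \ref{lem:step} with $q=1$ and $J=5$. Put $g=5z-4d=z-4e+4f$. By \eqref{eq:ze} we have $\max\{4f,e/5\}<g\le d$. Since $jd+g\le(j+1)z$ for $j\le4$, and all elements of $E_1$ are less than $5d$,
\begin{equation}\label{eq:safe}
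jd+\gamma\notin E_1\quad\text{whenever } j\ge1 \text{ and } 0\le\gamma<g.
\end{equation}
Choose $\alpha\in[0,2f]$ so that no element of $E_2$ is congruent to $\alpha$ or $2\alpha$ modulo $d$. This is possible because $4f<d$, so each element of $E_2$ rules out at most two values. Put $y_i=id+\alpha$. The elements of $\Delta(\{y_1,\ldots,y_6\})$ are $d,\ldots,5d$ and numbers of the form $jd+\alpha$ or $jd+2\alpha$ with $j\ge1$. Thus $\{y_1,\ldots,y_6\}$ is admissible.

\smallskip
\noindent{\bf Case 1:} $f+1>e/750$.

We add $y=7d+\alpha+\beta$ with $\beta\in[0,f]$. The new differences are $2y$ and the numbers $y-x$ with $x\in\{0,\pm y_1,\ldots,\pm y_6\}$. Those below $5d$ have the form $jd+\beta$, so none lies in $E_1$. As $\beta$ varies, these fourteen differences range over disjoint sets. Hence each element of $E_2$ rules out at most one $\beta$, and some $\beta$ gives an admissible set. Its maximum is at most $7d+3f=7m-4f$, and $4f\ge\max\{0,e/200-4\}$.

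\smallskip
\noindent{\bf Case 2:} $f+1\le e/750$.

We replace $y_6$ by the two numbers $y=6d+\alpha+\beta$ and $y'=y+z$, where $0\le\beta<150(f+1)$. Note that $\beta<e/5<g$. The new differences below $5d$ have the form $z$, $jd+\beta$ or $jd+z+\beta$, with $j\in[4]$. We have $z\notin E$, and $jd+\beta\notin E_1$ by \eqref{eq:safe}. The number $jd+z+\beta$ lies in $[jd,(j+2)z)$, so it can belong to $E_1$ only if it is divisible by $j+1$. We prevent this by restricting $\beta$ to a residue class modulo $30$ for which
\[
2\nmid d+z+\beta,\qquad 3\nmid 2d+z+\beta,\qquad 5\nmid 4d+z+\beta.
\]
(The first condition also makes $3d+z+\beta$ odd.) This leaves $5(f+1)$ values of $\beta$.

The points $x\in\{0,\pm y_1,\ldots,\pm y_5\}$ are at least $d$ apart. So an element of $E_2$ rules out at most one $\beta$ through each of the five expressions $y-x$, $y'-x$, $2y$, $y+y'$ and $2y'$. Hence some $\beta$ gives an admissible set, with maximum at most
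\[
6d+z+2f+e/5\le7m-4e/5.\qedhere
\]
\end{proof}

\subsection{Large steps}\label{subsec:large}
Here and in Section \ref{subsec:small} we prove Lemma \ref{lem:other}, beginning with $q\ge5$. We use the notation of Lemma \ref{lem:progression}. From \eqref{eq:ze}, $z\ge2$ and $m\ge10^6s$ we get
\begin{equation}\label{eq:room}
z\ge4e+1+10^4s\qquad\text{and}\qquad z\ge3e+2+10^4s.
\end{equation}
Put $N=\floor{n/2}\ge7m-s$. A set $Y\subseteq[N]$ is admissible if and only if $\Delta(Y)$ misses $P\cup E$. Note also that
\begin{equation}\label{eq:classes}
2N+1\ge n\ge q(z-1)\ge q(2e+1).
\end{equation}
By a {\bf class} we mean a residue class modulo $q$. We begin with two ways of building cliques.

\begin{lemma}\label{lem:greedy}
There is a clique that contains, for every $j\ge1$, at least $j$ elements of each class having at least $(j-1)m+e+1$ members in $[0,n]$.
\end{lemma}
\begin{proof}
Scan $0,1,\ldots,n$, and accept $w$ if $w-x\notin U$ for every $x$ accepted earlier. The accepted numbers form a clique $X$. It suffices to show that $X$ contains one of the first $e+1$ members of a class, and one of the next $m$ members of the class after any $x\in X$, provided these members lie in $[0,n]$.

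If either statement fails, then there are $e+1$ consecutive members $w$ of the class, each of which has $w-u\in X$ for some $u\in E$. (In the second case, take $x+q\cdot[z,m]$.) Two of them use the same $u$. So two distinct elements of $X$ differ by an element of $P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $Y\subseteq[N]$ be admissible, possibly empty. Let $2a\not\equiv0\pmod q$, and suppose that no element of $Y$ is congruent to $\pm a$. If
\[
2N+1\ge q\big((j-1)(z+2e)+2e+1\big),
\]
then $Y$ can be extended to an admissible subset of $[N]$ by adding $j$ elements congruent to $\pm a$.
\end{lemma}
\begin{proof}
Within $[-N,N]$ the class of $a$ contains $j$ blocks, each made of $2e+1$ consecutive members, such that distinct blocks are at distance at least $qz$. Starting from $\{0\}\cup\pm Y$, we add a pair $\pm w$ with $w$ taken from each block $W$ in turn. Let $X$ be the current symmetric clique. For $w\in W$ and $x\in X$, neither $w-x$ nor $2w$ lies in $\pm P$. So we may add $\pm w$ unless $w+v\in X\cup\{-w\}$ for some $v\in\pm E$.

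Suppose that one $v$ rules out two elements $w\ne w'$ of $W$, and note that $w-w'\in\pm P$. If $w+v$ and $w'+v$ both lie in $X$, then $X$ is not a clique. If $w+v=x\in X$ and $w'+v=-w'$, then $w'-(-x)=w-w'\in\pm P$, which we have excluded. Finally, $v=-2w=-2w'$ is impossible. Thus at most $2e$ elements of $W$ are ruled out.
\end{proof}

\begin{claim}\label{claim:fill}
We have $q\le14$ and $q\notin\{5,8\}$.
\end{claim}
\begin{proof}
In each case we find an admissible $7$-element set. If $q\ge15$, start with $Y=\emptyset$ and apply Lemma \ref{lem:fill} with $j=1$ to $a=1,\ldots,7$, using \eqref{eq:classes}. For the other two cases, note that \eqref{eq:room} gives
\begin{equation}\label{eq:fill}
2N+1\ge14m+1-2s\ge\max\{5(2z+6e+1),\ 8(z+4e+1)\}.
\end{equation}
If $q=5$, then Lemma \ref{lem:step} with $J=2$ provides an admissible set $\{5d\}$. Apply Lemma \ref{lem:fill} with $j=3$ to $a=1,2$. If $q=8$, then one of the $e+1$ odd numbers $w\in[z,z+2e+1]$ has $4w,8w\notin E$. The set $\{4w\}$ is admissible, and $4w\le N$ by \eqref{eq:room}. Apply Lemma \ref{lem:fill} with $j=2$ to $a=1,2,3$.
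\end{proof}

\begin{claim}\label{claim:double}
If $q\in\{12,13,14\}$, then $e\le s$.
\end{claim}
\begin{proof}
Suppose that $e>s$, and put $t=qz$. Then $t+12e\le n$ and $t\in A$. Since $t>24e$, the set $E^*=\{u,|u-t|:u\in E\}\cap[12e-1]$ has at most $e$ elements. Repeatedly select the least remaining number $x$ in $[0,12e-1]$, and delete its class together with $x+E^*$. Each round deletes at most $2e$ numbers. So we obtain a set $X$ of six numbers in distinct classes, with no difference in $E^*$. It follows that $X\cup(X+t)$ is a clique.

Now add one element from each of the other $q-6$ classes in turn. This is possible because, by \eqref{eq:classes}, such a class has $2e+1$ consecutive members $w$ in $[0,n]$, and for each $v\in\pm E$ at most one of the numbers $w+v$ lies in the current clique. We obtain a clique of size $q+6\ge18$, a contradiction.
\end{proof}

\begin{claim}\label{claim:greedy}
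We have $q\notin\{6,9,10,11,12,13\}$.
\end{claim}
\begin{proof}
If $q=6$, then $n+1\ge6(2m+e)+5$ by \eqref{eq:room}, and Lemma \ref{lem:greedy} gives a clique with at least $5\cdot3+2=17$ elements. If $9\le q\le13$, the lemma gives a clique with at least $17$ elements provided that $n+1\ge q(m+e)+17-q$, that is,
\[
(14-q)z\ge(2q-14)e+16-q+s.
\]
For $q\le11$ this follows from \eqref{eq:room}. For $q\in\{12,13\}$ it follows from \eqref{eq:room} and Claim \ref{claim:double}, unless $q=13$, $z=2$ and $e=s=0$. In that case $n=28$ and $U=\{0,13\}$, so $\{2,4,\ldots,14\}$ is admissible.
\end{proof}

\begin{claim}\label{claim:fourteen}
If $q=14$, then $A$ contains no multiple of $14$, and $s\ge1$.
\end{claim}
\begin{proof}
By Claim \ref{claim:double} we have $e\le s$. Suppose that $t\in A$ is a multiple of $14$, so that $t\ge14z$. There are $50e+1$ numbers $x\equiv1\pmod{14}$ in $[700e+1]$, and all satisfy $26x<t$ by \eqref{eq:room}. Each element of $E$ lies in at most $50$ of the sets $F(t,-x)$. Hence one of these sets is contained in $A$, contrary to Lemma \ref{lem:fourteen}. Finally, if $s=0$ then $e=0$ and $n=14z\in A$, which we have just excluded.
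\end{proof}

\begin{claim}\label{claim:seven}
We have $q\ne7$.
\end{claim}
\begin{proof}
Suppose that $q=7$, and apply Lemma \ref{lem:step} with $J=2$. If $f\ge s$, then $\{7d\}$ is an admissible subset of $[N]$. By \eqref{eq:fill} we may apply Lemma \ref{lem:fill} with $j=2$ to $a=1,2,3$, and obtain an admissible $7$-element set. So $|E_2|=f<s$.

Choose $t\in7\cdot[m,m+s]$ outside $E_2$. Then choose $x\equiv1\pmod{14}$ in $[8s,2300s]$ so that $it+jx\notin E_2$ for all $i\in[0,2]$ and $1\le|j|\le26$. These conditions exclude fewer than $156s$ values, so $x$ exists. We have $P\cup E_1\subseteq7\cdot[0,m)\cup14\cdot[z,m)$. The numbers $t$ and $t+7x$ lie in $[7m,14z)$, and $2t-7x$ is odd and at least $7m$. Hence these three multiples of $7$ lie outside $U$.

Put $x_i=ix$ for $i\in[13]\setminus\{7\}$ and $y_j=t-jx$ for $j\in[6]$. All these numbers lie in $[N]$. The set $\{y_1,\ldots,y_6\}$ is admissible, and remains so if one element $y_{7-j}$ is replaced by $x_j$ or by $x_{j+7}$. Indeed, the only multiples of $7$ that arise as differences are the three above. By Lemma \ref{lem:ramsey}, the colours of the $x_i$ and $y_j$ depend only on their residues modulo $7$, and they split the non-zero residues into three pairs $K_1,K_2,K_3$. These pairs are sum-free modulo $7$, as $x_i+x_j=x_{i+j}$. Moreover, for $\rho\in[0,6]$ the identity $t+\rho x=y_j+x_{j+\rho}$ shows that
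\begin{equation}\label{eq:seven}
\chi(t+\rho x)\ne c\quad\text{whenever }\rho\in K_c+K_c\pmod 7.
\end{equation}

Say $\chi(t)=1$. By \eqref{eq:seven} the ratio of the two elements of $K_1$ is not $-1$, and by sum-freeness it is not $2$ or $4$. So $K_1=\{\kappa,3\kappa\}$ for some $\kappa$. The other pairs are then either $\{2\kappa,6\kappa\}$ and $\{4\kappa,5\kappa\}$, or $\{2\kappa,5\kappa\}$ and $\{4\kappa,6\kappa\}$. In the first case $\kappa\equiv2\kappa+6\kappa\equiv4\kappa+4\kappa$, and in the second $3\kappa\equiv5\kappa+5\kappa\equiv4\kappa+6\kappa$. Thus \eqref{eq:seven} forces $\chi(t+x_\rho)=1$ for some $\rho\in K_1$. But $t$ and $x_\rho$ also have colour $1$, a contradiction.
\end{proof}

\subsection{Small steps}\label{subsec:small}
It remains to exclude $q\in\{2,3,4\}$.

\begin{claim}\label{claim:three}
We have $q\ne3$.
\end{claim}
\begin{proof}
Suppose that $q=3$. Apply Lemma \ref{lem:step} with $J=4$, and put $D=3d$. For $x\in[m-s]$ not divisible by $3$, consider
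\[
Y=\{D,\ 2D,\ x,\ D\pm x,\ 2D\pm x\}\subseteq[N].
\]
The multiples of $3$ in $\Delta(Y)$ are $D,\ldots,4D$, which are not in $U$. The other elements are congruent to $\pm x$ or $\pm2x$ modulo $D$. Since $2x<D$, each element of $E$ rules out at most three values of $x$. There are at least $2(m-s)/3>3e$ values, so some $Y$ is admissible, a contradiction.
\end{proof}

\begin{claim}\label{claim:four}
We have $q\ne4$.
\end{claim}
\begin{proof}
Suppose that $q=4$. Apply Lemma \ref{lem:step} with $J=3$, and put $D=4d$. Congruences in this proof are modulo $D$. As $d>4e$, the $e+1$ smallest odd numbers $w\ge d$ satisfy $w\le\min\{d+2e+1,3d/2\}$. Each $u\in E$ satisfies $u\equiv\pm2w$ or $u\equiv4w$ for at most one of them. Fix a $w$ for which no $u$ does, and put $y=2w$. For each of the $2e+1$ odd numbers $\xi\in[4e+1]\subseteq[d]$, put $x=2d-\xi$ and
\[
Y=\{D,\ y,\ y+D,\ x,\ x+D,\ D-x,\ 2D-x\}.
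\]
Then $\max(Y)\le6d+4e+2\le N$. The multiples of $4$ in $\Delta(Y)$ are $D$, $2D$, $3D$ and $2y+jD$ with $j\in[0,2]$, so $\Delta(Y)$ misses $P$. An element $u\in E$ can lie in $\Delta(Y)$ only if it is congruent to $\pm2x$, $\pm x$ or $\pm x\pm y$. It suffices to show that each $u$ rules out at most two values of $\xi$.

If $u$ is even, then $2\xi\equiv\pm u$, which determines $\xi$. If $u$ is odd, then $\xi$ or $-\xi$ is congruent to one of $v-y'$, $v$ and $v+y'$, where $v\equiv u+2d$ and $y'=D-y\in[d,2d]$. For three values to be ruled out, these three residues must be distinct and have representatives in $[-d,d]$. Since $v$ is odd, by symmetry we may take $v\in[d]$. Then $v+y'\in[d+1,3d]$, which forces $v+y'=3d$ and so $y'=2d$. But now $v+y'\equiv v-y'$, so the residues are not distinct.
\end{proof}

For $q=2$ an admissible $7$-element set need not exist; an example is $[28]\setminus\{2\}$. When our construction fails, we shall determine enough of the colouring to reach a contradiction directly.

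\begin{claim}\label{claim:two}
We have $q\ne2$.
\end{claim}
\begin{proof}
Suppose that $q=2$. Apply Lemma \ref{lem:step} with $J=3$, and put $D=2d$.

\smallskip
\noindent{\bf Case 1:} $f>s$.

For each of the $f+1$ odd numbers $y\in[d,d+2f+1]$, let $Y_1=\{y+jD:j\in[0,3]\}$. Apart from $D$, $2D$ and $3D$, the even elements of $\Delta(Y_1)$ have the form $2(id+y-d)$ with $i\ge1$. They avoid $P\cup E_1$, because $y-d\le2f+1<z-2e+2f=3z-2d$. An element of $E_2$ is congruent to $y$ or $2y$ modulo $D$ for at most one $y$. So we can fix $y$ such that $\Delta(Y_1)$ misses $U$. Note that $\max(Y_1)\le7m-5f+1\le N$.

For $w\in[d,d+2e]$, let $Y_2=\{2w+jD:j\in[0,2]\}$, so that $\max(Y_2)\le6d+4e\le N$. Adding $Y_2$ to $Y_1$ creates new even differences that are at least $D$ and congruent to $2w$ or $4w$ modulo $D$, and new odd differences congruent to $\pm2w\pm y$. None lies in $P$. Since $0\le2w-D\le4e<d$, each of the conditions
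\[
2w\equiv u,\qquad 4w\equiv u,\qquad 2w\equiv\pm(u+y),\qquad 2w\equiv\pm(u-y)\pmod D
\]
holds for at most one $w$. The first two require $u$ to be even, and the last two require it to be odd. So each $u\in E$ rules out at most two of the $2e+1$ values of $w$. Hence some $Y_1\cup Y_2$ is an admissible $7$-element set, a contradiction.

\smallskip
\noindent{\bf Case 2:} $f\le s$.

If $s=0$ and $m$ is odd, then $d=m$ and $E=E_1$, so $\{m,2m,\ldots,7m\}$ is admissible. Otherwise we choose an even number $g\ge m$ and a number $x\in[m]$ coprime to $6$, as follows. If $s=0$, take $g=m$ and $x=1$. If $s\ge1$, choose an even $g\in[m,m+13s]$ with $2jg\notin E_2$ for $j\in[6]$. Then choose $x\in[100s,500s]$ coprime to $6$ with $ig+jx\notin E_2$ for all $i\in[14]$ and $1\le|j|\le4$. These conditions exclude at most $6s$ values of $g$ and $112s$ values of $x$, so the choices are possible.

We have $P\cup E_1\subseteq[0,2m)\cup4\cdot[z,m)\cup6\cdot[z,m)$. Moreover, \eqref{eq:room} gives $4g+4x<6z$, unless $E$ is empty. It follows that $U$ contains none of the numbers
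\begin{equation}\label{eq:even}
2jg,\quad 2jg+2x,\quad 2jg+4x,\quad 2(j+1)g-2x\qquad(j\in[6]).
\end{equation}
Here we have used that $4\nmid4g-2x$ and $6\nmid6g-2x$.

Define $\varphi$ on $[3,27]$ by
\begin{align*}
\varphi(4j)&=2jg,&\varphi(4j+1)&=(2j+1)g-x,\\
\varphi(4j+2)&=2jg+2x,&\varphi(4j+3)&=(2j+1)g+x.
\end{align*}
Then $\varphi$ maps $[3,27]$ into $A$, and $[3,14]$ into $[N]$. Furthermore, $\varphi(i)+\varphi(j)=\varphi(i+j)$ whenever one of $i,j$ is divisible by $4$, or their residues modulo $4$ are $(1,2)$, $(1,3)$ or $(3,3)$ in some order. All sums used below are of this kind. Give $i\in[3,27]$ the colour $\chi(\varphi(i))$.

The set $\varphi(T\cup T')$ is admissible whenever
\begin{align*}
T&\in\big\{\{3,7,11\},\{3,7,13\},\{3,9,13\},\{5,9,13\}\big\},\\
T'&\in\big\{\{4,8,12\},\{4,8,14\},\{4,10,14\},\{6,10,14\}\big\}.
\end{align*}
Indeed, the even elements of $\Delta(\varphi(T\cup T'))$ appear in \eqref{eq:even}, and the odd ones avoid $E_2$ by the choice of $x$. By Lemma \ref{lem:ramsey}, the pairs
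\[
\{3,5\},\quad\{4,6\},\quad\{7,9\},\quad\{8,10\},\quad\{11,13\},\quad\{12,14\}
\]
are monochromatic, and each colour is used on two of them. The sums $3+3=6$, $3+5=8$ and $4+4=8$ show that $3,4,8$ have distinct colours, say $a,b,c$ respectively. So the colours of $(7,11,12)$ form a permutation of $(a,b,c)$. For each permutation we find a number that is a monochromatic sum in all three colours, which is the desired contradiction.
\begin{itemize}
\item For $(b,a,c)$, $(c,a,b)$ and $(a,c,b)$, use $16=3+13=7+9=4+12=8+8$.
\item For $(c,b,a)$, use $17=5+12=4+13=8+9$.
\item For $(a,b,c)$, the number $16=7+9=8+8$ has colour $b$. Both $20=4+16=8+12$ and $24=11+13=12+12$ have colour $a$. As $4+11=15$ and $5+15=20$, the number $15$ has colour $c$. Now use $27=3+24=11+16=12+15$.
\item For $(b,c,a)$, the number $16=7+9=8+8$ has colour $a$, the number $15=3+12=6+9$ has colour $c$, and $19=3+16=8+11$ has colour $b$. Now use $26=12+14=7+19=11+15$.\qedhere
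\end{itemize}
\end{proof}

Claims \ref{claim:fill}--\ref{claim:two} together prove Lemma \ref{lem:other}.

\section{The number of $3$-wise sum-free sets}\label{sec:counting}

\subsection{Proof overview}
Throughout this section $n$ is large, and
\[
M=\floor{n/14},\qquad G=\{x\in[n]:14\nmid x\},\qquad I=[M+1,n].
\]
Both $G$ and $I$ have $n-M$ elements. Since all subsets of $G$ are $3$-wise sum-free, it remains to prove that $|\SF_3(n)|=O(2^{n-M})$.

As in \cite{GreenCE,Tran}, we first use containers to reduce to sets that lie almost inside $G$ or $I$. The hard case consists of sets with many elements just below $M$. For two colours, Tran \cite{Tran} treated the corresponding case by counting sets with small sumset. We instead apply the containers a second time, at the scale of $M-\min(A)$, and use the linear saving in Lemma \ref{lem:one}.

We need two results of Green. By \cite[Section 3]{GreenCE}, there is a family of $2^{o(L)}$ subsets of $[L]$, each with $o(L^2)$ Schur triples, such that every sum-free subset of $[L]$ lies in one of them. By \cite[Corollary 1.6]{GreenReg}, a subset of $[L]$ with $o(L^2)$ Schur triples can be made sum-free by deleting $o(L)$ elements. Taking unions of three of the resulting sum-free sets gives the following.

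\begin{lemma}[Containers]\label{lem:containers}
For every $\gamma>0$ and all $L\ge L_0(\gamma)$, there is a family $\mathcal B\subseteq\SF_3(L)$ of size at most $2^{\gamma L}$ such that every $A\in\SF_3(L)$ satisfies $|A\setminus B|\le\gamma L$ for some $B\in\mathcal B$.
\end{lemma}

\begin{cor}\label{cor:types}
Fix $\beta>0$. All but $o(2^{n-M})$ sets $A\in\SF_3(n)$ are of one of the following types:
\begin{itemize}
\item[(a)] $|A\setminus G|\le\beta n$;
\item[(b)] $|A\setminus I|\le\beta n$.
\end{itemize}
\end{cor}
\begin{proof}
Let $\eta=\min\{10^{-9},10^{-5}\beta\}$. Apply Lemma \ref{lem:containers} with $L=n$ and with $\gamma$ so small that $\gamma+H(\gamma)<\eta/2$. The sets $B$ of size less than $(13/14-\eta)n$ account for at most $2^{(13/14-\eta/2)n}$ sets $A$. By Theorem \ref{thm:structure}, every other $B$ either lies in $G$ or has at most $28000\eta n+1\le\beta n/2$ elements outside $I$. Since $\gamma\le\beta/2$, the result follows.
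\end{proof}

\subsection{The cost of one exceptional element}
Put $\kappa=2^{-62}$. Suppose that $F_1,\ldots,F_K$ are subsets of a finite set $\Gamma$, each of size at most $50$, and that no element lies in more than $50$ of them. Then at least $K/2500$ of them are pairwise disjoint. So the number of subsets of $\Gamma$ that contain no $F_i$ is at most
\begin{equation}\label{eq:disjoint}
(1-2^{-50})^{K/2500}\,2^{|\Gamma|}\le2^{|\Gamma|-\kappa K}.
\end{equation}

\begin{lemma}\label{lem:cost}\leavevmode
\begin{itemize}
\item[(i)] If $t\in[n]\setminus G$, then at most $2^{n-M-\kappa n/800}$ sets $T\subseteq G$ satisfy $T\cup\{t\}\in\SF_3(n)$.
\item[(ii)] If $a=M-\delta\in[M]$, then at most $2^{n-M-\kappa\floor{\delta/6}}$ sets $T\subseteq I$ satisfy $T\cup\{a\}\in\SF_3(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) There are at least $n/800$ positive integers $x\le n/53$ with $x\equiv1\pmod{14}$. For each of them take $F(t,x)$ if $t\le n/2$, and $F(t,-x)$ otherwise. These sets lie in $G$, and by Lemma \ref{lem:fourteen} none is contained in $T$. Now apply \eqref{eq:disjoint}.

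(ii) For each integer $d$ with $M<d\le M+\delta/6$, the set
\[
F_d=\{jd,\ jd+a:j\in[12]\}\cup\{12d+2a\}
\]
lies in $I$. Since $\{d,2d,\ldots,6d,6d+a\}$ is admissible for $F_d\cup\{a\}$, no $F_d$ is contained in $T$. Again apply \eqref{eq:disjoint}.
\end{proof}

\subsection{Counting sets of type (a) and type (b)}
Lemma \ref{lem:cost} (ii) suffices when $A$ is sparse between its minimum and $M$. The next lemma covers the dense case.

\begin{lemma}\label{lem:dense}
For every $\theta\in(0,1)$ there is $\delta_0$ such that the following holds for every integer $\delta$ with $\delta_0\le\delta\le M/1000$. The number of sets $A\in\SF_3(n)$ with $\min(A)=M-\delta$ and $|A\cap[M]|\ge\theta\delta$ is at most $2^{n-M+3-\theta\delta/5600}$.
\end{lemma}
\begin{proof}
Put $L=15000\delta$ and
\[
W=\{jM+i:j\in[14],\ |i|\le50\delta\}\cap[M-\delta,n].
\]
The map $jM+i\mapsto1000\delta j+i$ embeds $W$ in $[L]$, and it preserves Schur triples in both directions. Choose $\gamma>0$ with $15000(\gamma+H(\gamma))\le\theta/5600$, and take $\delta_0=L_0(\gamma)$. Pulling back the family from Lemma \ref{lem:containers}, we obtain at most $2^{\gamma L}$ sets $B\subseteq W$, each $3$-wise sum-free, such that every $A$ under consideration has $|(A\cap W)\setminus B|\le\gamma L$ for one of them.

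Fix a set $B$ that arises in this way from some $A$. Then $|B\cap[M]|\ge\theta\delta/2$, so $z:=\min(B)=M-\delta'$ with $\delta'\ge 0$ and $\theta\delta/2-1\le\delta'\le\delta$. Let $E=(W\cap[z,n])\setminus B$ and $e=|E|$. We claim that
\begin{equation}\label{eq:loss}
e\ge\delta'+\delta'/1400-1.
\end{equation}
We may assume that $e\le2\delta$. Then \eqref{eq:ze} holds, and Lemma \ref{lem:one} provides a $7$-element set $Y$. The fourteen gaps between consecutive elements of $\{0\}\cup\pm Y$ are each at least $z$, and their sum is at most $14(z+e)$. So every element of $\Delta(Y)$ lies in
\[
[jz,jz+14e]\subseteq[jM-14\delta,jM+28\delta]
\]
for some $j\in[14]$. If $2\max(Y)\le n$, it follows that $\Delta(Y)\subseteq B$, contrary to Lemma \ref{lem:ramsey}. Hence
\[
14(M-\delta'+e)-e/100+8\ge2\max(Y)>14M,
\]
which gives \eqref{eq:loss}.

Consequently $|B|=|W\cap I|+\delta'+1-e\le|W\cap I|+3-\theta\delta/2800$. The set $A$ is determined by $B$, $A\cap B$, $(A\cap W)\setminus B$ and $A\setminus W$, and the last of these lies in $I\setminus W$. So the number of choices for $A$ is at most
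\[
2^{(\gamma+H(\gamma))L}\cdot2^{|I|+3-\theta\delta/2800}\le2^{n-M+3-\theta\delta/5600}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counting}]
Choose $\theta\in(0,1/2)$ with $H(\theta)\le\kappa/12$. Then choose $\beta>0$ with $\beta\le10^{-5}\theta$ and $H(\beta)\le\kappa/1600$. By Corollary \ref{cor:types} it is enough to count the sets of type (a) and type (b).

There are $2^{n-M}$ subsets of $G$. For the other sets of type (a), we fix the non-empty set $A\setminus G$ and apply Lemma \ref{lem:cost} (i) to one of its elements. This bounds their number by $2^{H(\beta)n}\cdot2^{n-M-\kappa n/800}=o(2^{n-M})$.

For a non-empty set of type (b), write $\min(A)=M-\delta$, and let $\delta_0$ be as in Lemma \ref{lem:dense}. There are $O(2^{n-M})$ sets with $\delta<\delta_0$. Now fix $\delta\ge\delta_0$. If $|A\cap[M]|<\theta\delta$, then there are at most $2^{H(\theta)\delta}$ choices for $A\cap[M]$. By Lemma \ref{lem:cost} (ii), there are at most $2^{n-M+1-\kappa\delta/12}$ such sets $A$. If instead $|A\cap[M]|\ge\theta\delta$, then $\delta\le\beta n/\theta\le M/1000$, and Lemma \ref{lem:dense} applies. Summing over $\delta$, the number of remaining sets is at most
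\[
2^{n-M}\sum_{\delta\ge\delta_0}\left(2^{1-\kappa\delta/12}+2^{3-\theta\delta/5600}\right)=O(2^{n-M}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{More colours}
Conjecture \ref{conj:AW} remains open for $r\ge4$. Lemma \ref{lem:progression} works because the conjectured modulus $14$ is close to the value $16$ given by the plain pigeonhole argument. For four colours the corresponding numbers are $45$ and $65$, so a new idea seems to be needed. A natural first question is whether the complement of a largest $4$-wise sum-free subset of $[n]$ must contain a progression $\{q,2q,\ldots\}$ of length $\Omega(n)$.

\subsection*{Sharper forms of our results}
We have not optimised the constants in Theorem \ref{thm:structure}. It would be interesting to find the largest density at which a third kind of $3$-wise sum-free set appears. In view of the asymptotic formula for the number of sum-free sets \cite{GreenCE,Sap}, one may also ask whether $|\SF_3(n)|/2^{13n/14}$ converges along each residue class of $n$ modulo $14$.

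\end{document}
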